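\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sucp}{\textbf{sucp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Unique continuation with critical drifts]{Strong unique continuation for the heat operator\\ with critical drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that strong unique continuation for $(\partial_t+\Delta)u=b\cdot\nabla u$ fails in every dimension $d\ge2$ for drifts in the scale-invariant space $L^q_tL^p_x$, $2/q+d/p=1$, unless $(q,p)=(2,\infty)$. The drift can be taken small and divergence free. Thus the dyadic summability assumption in the theorem of Koch and Tataru \cite{KT09} cannot be removed. It can, however, be weakened: for the heat operator with a drift in $L^{d+2}$, we prove that $\ell^{(d+2)/(d+1)}$ may replace $\ell^1$.
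\end{abstract}

\maketitle

\section{Introduction}

This paper concerns solutions of
\begin{equation}\label{ineq}
|(\partial_t+\Delta)u|\le V|u|+W|\nabla u|\quad\text{in }\R^d\times(0,1),
\end{equation}
where $V,W\ge0$. By a solution we mean a bounded function $u$ with $\nabla u\in L^2_{loc}$ and $(\partial_t+\Delta)u\in L^1_{loc}$ which satisfies \eqref{ineq} almost everywhere. We say that \eqref{ineq} has the strong unique continuation property (\sucp) if zero is the only solution such that, for every $n\in\N$,
\begin{equation}\label{flat}
|u(x,t)|\le C_n(|x|+\sqrt t)^n,\qquad (x,t)\in\R^d\times(0,1).
\end{equation}

When $W=0$ the problem is well understood. After the work of Poon \cite{P} and Chen \cite{Ch} on bounded potentials, Escauriaza \cite{E} and Escauriaza and Vega \cite{EV} reached potentials $V$ in scale-invariant Lebesgue spaces, and Jeong, Lee and Ryu \cite{JLR} treated weak spaces. These are the parabolic counterparts of the theorem of Jerison and Kenig \cite{JK} and its weak type extension.

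Gradient terms are harder, even for the Laplacian. For $|\Delta u|\le W|\nabla u|$ with $W\in L^d$, Wolff proved that strong unique continuation holds when $d=3,4$ \cite{W90} and fails when $d\ge5$ \cite{W94}. Unique continuation from open sets holds in all dimensions \cite{W92}. Koch and Tataru \cite{KT01} recovered the strong version in all dimensions by requiring that the $L^d$ norms of $W$ on dyadic annuli be summable.

For the heat operator, the scale-invariant spaces for $W$ are the Ladyzhenskaya--Prodi--Serrin spaces $L^q_tL^p_x$ with
\begin{equation}\label{lps}
\frac2q+\frac dp=1,\qquad d\le p\le\infty .
\end{equation}
In \cite[Section 1]{KT09}, Koch and Tataru put forward smallness of $W$ in $L^2_tL^\infty_x+L^\infty_tL^d_x$ as a guideline for the right hypothesis. Their theorems, which are local and allow rough variable coefficients, are proved under a stronger assumption. It concerns $p=q=d+2$, and it is in essence the case $\rho=1$ of the condition
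\begin{equation}\label{sum}
\sum_{j\ge0}\|W\|_{L^q((2^{-j-1},2^{-j});L^p(\R^d))}^{\rho}<\infty .
\end{equation}
(For quantitative results with subcritical drifts see \cite{KL}.) Membership in $L^q_tL^p_x$, $q<\infty$, is the case $\rho=q$. The question is therefore whether this membership alone implies the \sucp, at least in low dimensions, as it does for the Laplacian. Wolff's example, viewed as a stationary solution, gives a negative answer for $q=\infty$ and $d\ge5$. To our knowledge nothing was known about failure when $2\le d\le4$, or in any dimension when $q<\infty$. In the latter case $p>d$, so there is no stationary counterexample by \cite{KT01}.

\subsubsection*{Failure of strong unique continuation}
Our main result answers the question for all $d\ge2$ and all pairs \eqref{lps}. As usual, $1/p+1/p'=1$.

\begin{thm}\label{thm_ex}
Let $d\ge2$. There are a real function $u\in C^\infty([0,1];\cS(\R^d))$ and a compactly supported, divergence free, real vector field $b$, smooth on $\R^{d+1}\setminus\{(0,0)\}$, with the following properties.
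\begin{enumerate}
\item[(i)] $(\partial_t+\Delta)u=b\cdot\nabla u$ in $\R^d\times(0,1)$.
\item[(ii)] All derivatives of $u$ vanish at $(0,0)$, but $u(\cdot,0)$ does not vanish identically on any neighborhood of $0$.
\item[(iii)] $W=|b|$ satisfies \eqref{sum} for every pair \eqref{lps} and every $\rho>2p'$. Moreover, $|b(x,t)|\le C(|x|+\sqrt t)^{-1}$ for $t>0$.
\end{enumerate}
The field $b$ belongs to $L^q_tL^p_x$ for all pairs \eqref{lps} with $p<\infty$, and its norm in any given one of these spaces can be made arbitrarily small.
\end{thm}

After time is reversed, $u$ is a passive scalar carried by an incompressible flow. By (ii), the local and the space-like forms of strong unique continuation, called SUCP(I) and SUCP(II) in \cite{KT09}, both fail. The pair $(2,\infty)$ is covered by a classical frequency argument (see \cite{LM,P}), so the classification on the critical line is complete.

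\begin{cor}\label{cor}
Let $d\ge2$, $V=0$, and let $(q,p)$ satisfy \eqref{lps}. The \sucp{} holds for all $W\in L^q_tL^p_x$ if and only if $(q,p)=(2,\infty)$. The same is true if only $W$ of sufficiently small norm are admitted.
\end{cor}

As in the elliptic examples of Alinhac and Baouendi \cite{AB} and Wolff \cite{W94}, we raise the order of vanishing step by step along a sequence of scales. The difficulty is to cancel a Taylor term exactly with a cheap incompressible drift. Against the heat kernel at time $t\sim1$, the function $|x_1+ix_2|^{2k}$ is concentrated within distance $O(1)$ of a circle of radius about $\sqrt k$. A differential rotation of speed $k^{-1/2}$ in this thin tube changes the phase of $(x_1+ix_2)^k$ by an amount of order one, and a degree argument shows that it can cancel the leading Taylor coefficient. An arbitrarily small correction then installs the leading term needed for the next step.

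\subsubsection*{Summability over dyadic time intervals}
Theorem \ref{thm_ex} shows that some condition like \eqref{sum} is needed. Our second result shows that $\rho=1$ is not the optimal one.

\begin{thm}\label{thm_pos}
Let $d\ge1$ and $V\in L^{(d+2)/2}(\R^d\times(0,1))$. Suppose that $W$ satisfies \eqref{sum} with $p=q=d+2$ and
\[
\rho=\rho_0:=\frac{d+2}{d+1}.
\]
Then \eqref{ineq} has the \sucp.
\end{thm}

The proof, like that of \cite{KT09}, rests on Wolff's lemma on exponentially tilted measures \cite{W92}. The gain over $\ell^1$ arises because the lemma is applied to a family of weights with $d+1$ parameters, while the critical exponent is $d+2$. Unlike \cite{KT09}, we treat only the constant coefficient operator and solutions defined for all $x$.

For $p=q=d+2$ and $d\ge2$, the two theorems place the critical summability exponent in $[\rho_0,2\rho_0]$. We do not determine it within this interval. For $(q,p)=(2,\infty)$ it equals $2$, by Theorem \ref{thm_ex} and Corollary \ref{cor}.

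\smallskip
\noindent\emph{Organization of the paper.} Section 2 passes to the Hermite operator and contains the Carleman estimates. Theorem \ref{thm_ex} and Corollary \ref{cor} are proved in Section 3, and Theorem \ref{thm_pos} in Section 4. The proof of Theorem \ref{thm_ex} does not use Section 2.

\section{Estimates for the Hermite operator}

We put
\[
a=\frac{2(d+2)}{d+4},\qquad a'=\frac{2(d+2)}d,\qquad \nu=\frac d{d+2},
\]
so that $\frac1a-\frac12=\frac12-\frac1{a'}=\frac1{d+2}$ and $\frac1a-\frac1{a'}=1-\nu$. We write $\|\cdot\|_p$ for norms in the space variable and $\|\cdot\|_{L^p}$ for norms in space-time. Constants implicit in $\lesssim$ depend only on $d$.

Let
\[
N=\tfrac12(-\Delta+|y|^2-d),\qquad A=\nabla+y,\qquad \cL=\partial_s+N .
\]
Then $N=\frac12A^*A$ has spectrum $\N_0=\{0,1,2,\dots\}$. We denote its spectral projections by $\Pi_n$, with $\Pi_n=0$ for $n<0$. Under the substitution
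\begin{equation}\label{subst}
t=e^{-2s},\qquad x=2e^{-s}y,\qquad v(s,y)=e^{-|y|^2/2}u(x,t),
\end{equation}
we have $\cL v=-2te^{-|y|^2/2}(\partial_t+\Delta)u$ and $Av=2\sqrt t\,e^{-|y|^2/2}\nabla_xu$. Hence \eqref{ineq} becomes
\begin{equation}\label{ineq2}
|\cL v|\le\cV|v|+\cW|Av|,\qquad \cV=2tV,\quad \cW=\sqrt t\,W .
\end{equation}
The norms of $\cV$ in $L^{(d+2)/2}$ and of $\cW$ in the spaces \eqref{lps} are constant multiples of those of $V$ and $W$ on corresponding time intervals. Condition \eqref{flat} gives
\begin{equation}\label{flat2}
|v(s,y)|\le C_ne^{-ns}e^{-|y|^2/4},\qquad n\in\N .
\end{equation}
For the potentials considered here, Caccioppoli's inequality bounds $\nabla u$ in $L^2$ on unit balls, uniformly in $x$ and locally in $t$. Thus $e^{C|y|}(|v|+|\nabla v|)\in L^2_{s,loc}L^2_y$ for every $C$. This justifies the energy identities below, and $v$ is continuous in $s$ with values in $L^2$.

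For $\beta\in\N_0+\frac12$ define
\[
K_\beta(\sigma)=\sum_{n>\beta}e^{-(n-\beta)\sigma}\Pi_n\quad(\sigma>0),\qquad
K_\beta(\sigma)=-\sum_{n<\beta}e^{-(n-\beta)\sigma}\Pi_n\quad(\sigma<0).
\]
We estimate these operators by writing them as averages of the periodic group $e^{-i\theta N}$, in the manner of \cite[Sections 2 and 3]{JLR}.

\begin{lem}\label{lem_K}
Uniformly in $\beta$, we have $\|K_\beta(\sigma)\|_{a\to a'}\lesssim e^{-|\sigma|/4}|\sigma|^{-\nu}$.
\end{lem}

\begin{proof}
We insert $\Pi_n=\frac1{2\pi}\int_{-\pi}^\pi e^{in\theta}e^{-i\theta N}d\theta$, which is valid for all integers $n$, and sum the geometric series. This gives $K_\beta(\sigma)=\int_{-\pi}^\pi\zeta(\theta)e^{-i\theta N}d\theta$ with
\[
|\zeta(\theta)|=\frac{e^{-|\sigma|/2}}{2\pi|1-e^{-|\sigma|+i\theta}|}\lesssim\frac{e^{-|\sigma|/2}}{\min(1,|\sigma|)+|\theta|}.
\]
By Mehler's formula (see \cite{Th}), the kernel of $e^{-i\theta N}$ is $O(|\sin\theta|^{-d/2})$. Interpolation with the $L^2$ bound gives $\|e^{-i\theta N}\|_{a\to a'}\lesssim|\sin\theta|^{-\nu}$. Integrating in $\theta$, we obtain the bound $Ce^{-|\sigma|/2}\min(1,|\sigma|)^{-\nu}$, which implies the claim.
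\end{proof}

For linear $h$, the following is a Carleman estimate of Escauriaza \cite{E} and Escauriaza and Vega \cite{EV}.

\begin{prop}\label{prop_carl}
Let $h$ be a continuous function on an interval $I$. Suppose that for each $s\in I$ there is $\beta=\beta(s)\in\N_0+\frac12$ such that
\begin{equation}\label{hcond}
h(s)-h(s')-\beta(s-s')\le\tfrac14|s-s'|+3,\qquad s'\in I .
\end{equation}
If $g\in C(I;L^2)$ has compact support in the interior of $I$ and $\cL g\in L^a$, then
\[
\sup_s\|e^hg(s)\|_2+\|e^hg\|_{L^{a'}}\lesssim\|e^h\cL g\|_{L^a}.
\]
\end{prop}

\begin{proof}
Let $F=e^h\cL g$, fix $s$, and let $\beta=\beta(s)$. We integrate the equation for $\Pi_ng$ from the left if $n>\beta$ and from the right if $n<\beta$. The result is
\[
e^{h(s)}g(s)=\int K_\beta(\sigma)H(\sigma)\,d\sigma,\qquad H(\sigma)=e^{h(s)-h(s-\sigma)-\beta\sigma}F(s-\sigma).
\]
By \eqref{hcond}, $|H(\sigma)|\lesssim e^{|\sigma|/4}|F(s-\sigma)|$. So Lemma \ref{lem_K} gives
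\[
\|e^hg(s)\|_{a'}\lesssim\int|\sigma|^{-\nu}\|F(s-\sigma)\|_a\,d\sigma ,
\]
and the $L^{a'}$ bound follows from the Hardy--Littlewood--Sobolev inequality.

For the $L^2$ bound we treat $\sigma>0$ and $\sigma<0$ separately. If $\sigma,\sigma'$ have the same sign, then $K_\beta(\sigma')^*K_\beta(\sigma)=\pm K_\beta(\sigma+\sigma')$ and $|\sigma+\sigma'|\ge|\sigma-\sigma'|$. Hence
\[
\Big\|\int_{\pm\sigma>0}K_\beta(\sigma)H(\sigma)d\sigma\Big\|_2^2\lesssim\iint\frac{\|F(s-\sigma)\|_a\|F(s-\sigma')\|_a}{|\sigma-\sigma'|^{\nu}}\,d\sigma d\sigma'\lesssim\|F\|_{L^a}^2 .\qedhere
\]
\end{proof}

We next tilt the weight in the space variable and include the gradient.

\begin{prop}\label{prop_tilt}
Let $k\ge1$ and $\phi(s,y)=c+\lambda s+e^s\xi\cdot y$, where $c\in\R$, $k/2\le\lambda\le4k$, and $|\xi|\le\sqrt k$. Suppose that $g\in C(\R;L^2)$ has compact support in $(-3,3)\times\R^d$ and that $F=e^\phi\cL g\in L^a$. Then
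\begin{equation}\label{tilt1}
\sup_s\|e^\phi g(s)\|_2+\|e^\phi g\|_{L^{a'}}\lesssim\|F\|_{L^a},
\end{equation}
and for every measurable $E\subset\R^{1+d}$,
\begin{equation}\label{tilt2}
\|e^\phi Ag\|_{L^2(E)}\lesssim\big(1+k^{\frac12}|E|^{\frac1{d+2}}\big)\|F\|_{L^a}.
\end{equation}
\end{prop}

\begin{proof}
With $B=e^s\xi$, a direct computation gives
\[
e^\phi\cL e^{-\phi}=\partial_s+B\cdot\nabla+\tfrac12(-\Delta+|y-B|^2-d)-\lambda-|B|^2,\qquad e^\phi Ae^{-\phi}=\nabla+y-B .
\]
Let $G(s,y)=(e^\phi g)(s,y+B)$, $\widetilde F(s,y)=F(s,y+B)$, and $h(s)=\lambda s+\frac12|\xi|^2e^{2s}$. Since $\partial_sB=B$,
\[
(\cL-h')G=\widetilde F,\qquad AG(s,y)=(e^\phi Ag)(s,y+B).
\]
The function $h$ is convex and increasing. So \eqref{hcond} holds on $[-3,3]$ when $|\beta(s)-h'(s)|\le\frac12$, and Proposition \ref{prop_carl} applied to $e^{-h}G$ gives \eqref{tilt1}.

To prove \eqref{tilt2}, we write $(\cL+k)G=\widetilde F+(h'+k)G$. For $|s|<3$, Duhamel's formula gives $AG=G_1+G_2$, where
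\begin{align*}
G_1(s)&=\int_0^6e^{-k\sigma}Ae^{-\sigma N}\widetilde F(s-\sigma)\,d\sigma,\\
G_2(s)&=\int_0^6e^{-k\sigma}Ae^{-\sigma N}\big((h'+k)G\big)(s-\sigma)\,d\sigma .
\end{align*}
The kernel of $e^{-\sigma N}$ is
\[
e^{\sigma d/2}(2\pi\sinh\sigma)^{-\frac d2}\exp\Big(-\tfrac14|y-y'|^2\coth\tfrac\sigma2-\tfrac14|y+y'|^2\tanh\tfrac\sigma2\Big).
\]
Therefore, for $0<\sigma\le6$, the kernel of $Ae^{-\sigma N}$ is $O(\sigma^{-(d+1)/2}e^{-c_1|y-y'|^2/\sigma})$ with some $c_1>0$. By Young's inequality,
\[
\|Ae^{-\sigma N}\|_{a\to2}\lesssim\sigma^{-\frac{d+1}{d+2}},\qquad\|Ae^{-\sigma N}\|_{a'\to a'}\lesssim\sigma^{-\frac12}.
\]
The first bound and the Hardy--Littlewood--Sobolev inequality give $\|G_1\|_{L^2}\lesssim\|F\|_{L^a}$. Since $h'\lesssim k$, the second bound and \eqref{tilt1} give $\|G_2\|_{L^{a'}}\lesssim k^{1/2}\|F\|_{L^a}$. The shift $(s,y)\mapsto(s,y+B)$ preserves measure, so \eqref{tilt2} follows from H\"older's inequality.
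\end{proof}

\section{Proof of Theorem \ref{thm_ex}}

Let $P=\partial_t+\Delta$. We write $x=(z,x')$ with $z=x_1+ix_2$ and $x'\in\R^{d-2}$; the variable $x'$ is absent if $d=2$. Let $Q_k=\re z^k$. For a smooth function $w(x,t)$, let $J_nw$ be the Taylor polynomial of degree $n$ of $w(\cdot,0)$ at $x=0$.

Let $\mathcal C$ be the space of real $w\in C^\infty(\R^d\times[0,1])$ with $Pw=0$, with the topology of locally uniform convergence of all derivatives. Let $\cD$ be the space of divergence free fields in $C_c^\infty(\R^d\times(\frac12,1);\R^d)$. For $b\in\cD$ and $w\in\mathcal C$, we denote by $R_bw$ the solution in $C^\infty([0,1];\cS)$ of the well-posed problem
\[
(P-b\cdot\nabla)R_bw=b\cdot\nabla w,\qquad R_bw(\cdot,1)=0 .
\]
Thus $w+R_bw$ solves $Pu=b\cdot\nabla u$ and agrees with $w$ near $t=1$. If $b$ is restricted to a finite dimensional subspace of $\cD$, then standard linear theory shows that $R_bw$ is continuous in $(b,w)$ and smooth in $b$.

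The following proposition is one step of the construction.

\begin{prop}\label{prop_step}
There are $k_0$ and $C$, depending only on $d$, with the following property. For each integer $k\ge k_0$ there are $\delta_k>0$, a neighborhood $\mathcal U_k$ of $Q_k$ in $\mathcal C$, and a compact subset $\mathcal B_k$ of a finite dimensional subspace of $\cD$, such that
\begin{enumerate}
\item[(a)] for each $w\in\mathcal U_k$ there is $b\in\mathcal B_k$ with $J_{k+1}(w+R_bw)=\delta_kQ_{k+1}$;
\item[(b)] each $b\in\mathcal B_k$ satisfies $(1+|x|)|b|\le C$ and $\|b(\cdot,t)\|_p\le Ck^{-1/(2p')}$ for all $t$ and $1\le p\le\infty$.
\end{enumerate}
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm_ex}]
Fix $k_1\ge k_0$. For $k\ge k_1$ we construct real $u_k\in C^\infty([0,1];\cS)$, divergence free fields $B_k$, and numbers $T_k>0$ and $c_k\ne0$, such that
\begin{equation}\label{ind}
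Pu_k=B_k\cdot\nabla u_k,\qquad B_k=0\ \text{ for }t\le T_k,\qquad J_ku_k=c_kQ_k .
\end{equation}
We start with $B_{k_1}=0$, $T_{k_1}=1$, and the caloric function
\[
u_{k_1}=Q_{k_1}(x)(2-t)^{-k_1-\frac d2}e^{-|x|^2/(4(2-t))}.
\]

Suppose \eqref{ind} holds for some $k$. Near $t=0$ we have $\partial_t^ju_k=(-\Delta)^ju_k$, and $Q_k$ is harmonic. So $\partial_x^\alpha\partial_t^j(u_k-c_kQ_k)(0,0)=0$ whenever $|\alpha|+2j\le k$. By Taylor's formula,
\[
w_\lambda(x,t):=c_k^{-1}\lambda^{-k}u_k(\lambda x,\lambda^2t)\longrightarrow Q_k\quad\text{in }\mathcal C\text{ as }\lambda\to0 .
\]
Take $\lambda^2=2^{-j_k}<T_k$, with an integer $j_k$ so large that $w_\lambda\in\mathcal U_k$, and let $b\in\mathcal B_k$ be given by (a). Set
\begin{align*}
b^{(k)}(x,t)&=\lambda^{-1}b(x/\lambda,t/\lambda^2),\\
u_{k+1}(x,t)&=u_k(x,t)+c_k\lambda^k(R_bw_\lambda)(x/\lambda,t/\lambda^2),
\end{align*}
where $R_bw_\lambda$ is extended by zero to times greater than $1$. Then \eqref{ind} holds for $k+1$, with $B_{k+1}=B_k+b^{(k)}$, $T_{k+1}=\lambda^2/2$, and $c_{k+1}=c_k\delta_k/\lambda$.

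We impose two further conditions on $j_k$. Since $J_ku_k\ne0$, there is a point $X_k$ with $|X_k|<1/k$ and $u_k(X_k,0)\ne0$. Let
\[
\varepsilon_k=2^{-k-1}\min\{1,|u_{k_1}(X_{k_1},0)|,\dots,|u_k(X_k,0)|\}.
\]
As $\lambda\to0$, the functions $R_bw_\lambda$, $b\in\mathcal B_k$, remain bounded in $C^\infty([0,1];\cS)$, and the fields in $\mathcal B_k$ are supported in a common compact set. So we may take $j_k$ so large that $b^{(k)}$ is supported in $\{|x|\le1/k\}$ and
\begin{equation}\label{small}
(1+|x|)^k|\partial_x^\alpha\partial_t^j(u_{k+1}-u_k)|\le\varepsilon_k\qquad\text{for }|\alpha|+2j<k .
\end{equation}

By \eqref{small}, $u_k$ converges in $C^\infty([0,1];\cS)$ to a function $u$, and $u(X_k,0)\ne0$ for every $k$. Any given derivative of $u_k$ vanishes at $(0,0)$ once $k$ is large, so (ii) holds. From now on let $b=\sum_{k\ge k_1}b^{(k)}$. The supports of the summands shrink to $(0,0)$, so $b$ is smooth elsewhere. For $t\ge T_k$ we have $u=u_k$ and $b=B_k$, which proves (i).

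The field $b^{(k)}$ is supported in $2^{-j_k-1}<t<2^{-j_k}$, and these intervals are disjoint. By (b) and scaling, $|b|\le C(|x|+\sqrt t)^{-1}$, and
\[
\|b^{(k)}\|_{L^q_tL^p_x}\le Ck^{-1/(2p')}
\]
for every pair \eqref{lps}. This proves (iii). If $d<p<\infty$, then
\[
\frac q{2p'}=\frac{p-1}{p-d}>1,
\]
because $d\ge2$. Hence $\|b\|_{L^q_tL^p_x}^q\le C^q\sum_{k\ge k_1}k^{-q/(2p')}$ is finite and tends to $0$ as $k_1\to\infty$. If $p=d$, then $\|b\|_{L^\infty_tL^d_x}\le Ck_1^{-1/(2d')}$, which also tends to $0$.
\end{proof}

Proposition \ref{prop_step} rests on two lemmas. The first removes the leading term.

\begin{lem}\label{lem_swirl}
There are $k_0$ and $C$ such that for every $k\ge k_0$ there is $b_k\in\cD$ with
\[
J_{k+1}(Q_k+R_{b_k}Q_k)=0,\qquad |b_k|\le Ck^{-1/2},
\]
which is supported in the set where $\frac12<t<\frac34$ and $\big||z|-2\sqrt{kt}\big|+|x'|\le C$.
\end{lem}

\begin{proof}
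Let $r=|z|$. We look for a field of the form
\[
b=k^{-1}\omega(r,x',t)(-x_2,x_1,0,\dots,0)
\]
with $\omega$ real. Every such field is divergence free. For $U=z^k\chi(r,x',t)$ we have $b\cdot\nabla U=i\omega U$, so the equation $PU=b\cdot\nabla U$ reduces to
\begin{equation}\label{chi}
(\partial_t+\Delta_k)\chi=i\omega\chi,\qquad \Delta_k=\partial_r^2+\frac{2k+1}r\partial_r+\Delta_{x'} .
\end{equation}
Here $\Delta_k$ is the Laplacian of $\R^{2k+2}\times\R^{d-2}$, acting on functions radial in the first factor. We solve \eqref{chi} in that space with $\chi(\cdot,1)=1$. Then $\re U=Q_k+R_bQ_k$.

Our $\omega$ will be even in $x'$. Then $\chi(\cdot,0)$ is a smooth even function, and $\chi(0,0)=0$ implies $U(x,0)=O(|x|^{k+2})$. So it suffices to arrange that $\chi(0,0)=0$.

Introduce the variable
\[
Y=(Y_1,Y')=\Big(\frac r{2\sqrt t}-\sqrt k,\ \frac{x'}{2\sqrt t}\Big)\in\R^{d-1}.
\]
Let $\gamma_k$ be the distribution of $Y$ with respect to the heat kernel of $\R^{2k+d}$ at time $t$. It does not depend on $t$. The variable $r^2/4t$ has the Gamma distribution with parameter $k+1$. So, by the central limit theorem, $\gamma_k$ converges weakly to the probability measure $\gamma$ with density proportional to $e^{-2Y_1^2-|Y'|^2}$. For $f\in C_c^\infty(\R^{d-1})$ and large $k$,
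\begin{equation}\label{OU}
4t(\partial_t+\Delta_k)[f(Y)]=\Delta f+\frac{1-4\sqrt kY_1-2Y_1^2}{\sqrt k+Y_1}\,\partial_1f-2Y'\cdot\nabla_{Y'}f .
\end{equation}
The coefficients are bounded on compact sets, uniformly for large $k$.

The map $F(\alpha)=\frac13(1+e^{i\alpha_1}+e^{i\alpha_2})$ from $\R^2$ to $\mathbb C$ has a nondegenerate zero at $(2\pi/3,-2\pi/3)$. So there are a closed disc $D$ about this point and $\varepsilon>0$ such that every continuous map $D\to\mathbb C$ within distance $3\varepsilon$ of $F$ has a zero. Choose $\kappa>0$ so that the half-spaces $\{Y_1>\kappa\}$ and $\{Y_1<-\kappa\}$ each have $\gamma$-measure $\frac13$. Let $\varphi_1,\varphi_2\in C_c^\infty(\R^{d-1})$ be real, even in $Y'$, and close in $L^1(\gamma)$ to the characteristic functions of these half-spaces. Put $\varphi_\alpha=\alpha_1\varphi_1+\alpha_2\varphi_2$. If the approximation is good enough, then $\int e^{i\varphi_\alpha}d\gamma$ is within $\varepsilon$ of $F(\alpha)$ on $D$. By weak convergence and equicontinuity in $\alpha$, for all large $k$ we get
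\begin{equation}\label{approx}
\Big|\int e^{i\varphi_\alpha}d\gamma_k-F(\alpha)\Big|\le2\varepsilon,\qquad\alpha\in D .
\end{equation}

Let $t_1=\frac35$ and $0<\tau<\frac1{10}$. Let $\theta$ be a smooth function with values in $[0,1]$, equal to $1$ for $t\le t_1$ and to $0$ for $t\ge t_1+\tau$. We take
\[
\omega=\theta'(t)\varphi_\alpha(Y),\qquad\chi_0=e^{i\theta(t)\varphi_\alpha(Y)} .
\]
By \eqref{OU}, $|(\partial_t+\Delta_k-i\omega)\chi_0|\le C_1$ for $t_1\le t\le t_1+\tau$, where $C_1$ is independent of $\tau$, $\alpha\in D$, and large $k$. Since $\omega$ is real, Kato's inequality gives $(\partial_t+\Delta_k)|\chi-\chi_0|\ge-C_1$ there. Also $\chi=\chi_0=1$ at $t=t_1+\tau$. By the maximum principle, $|\chi-\chi_0|\le C_1\tau$ at $t=t_1$. For $t\le t_1$ we have $\omega=0$, so $\chi(0,0)$ is the integral of $\chi(\cdot,t_1)$ against the heat kernel at time $t_1$. Thus
\[
\Big|\chi(0,0)-\int e^{i\varphi_\alpha}d\gamma_k\Big|\le C_1\tau .
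\]
Fix $\tau\le\varepsilon/C_1$, independently of $k$. By \eqref{approx}, the continuous map $\alpha\mapsto\chi(0,0)$ has a zero in $D$. For this $\alpha$, the function $\omega$ is bounded and supported where $|Y|\le C$, uniformly in $k$. In particular $r\le C\sqrt k$ on its support, and the asserted bounds follow.
\end{proof}

The second lemma shows that small changes of $b_k$ move the Taylor polynomial in every direction. Let $\mathcal P$ be the space of real polynomials on $\R^d$ of degree at most $k+1$, and let
\[
\Phi(b,w)=J_{k+1}(w+R_bw)\in\mathcal P .
\]

\begin{lem}\label{lem_onto}
The linear map $e\mapsto\frac d{d\epsilon}\big|_{\epsilon=0}\Phi(b_k+\epsilon e,Q_k)$ from $\cD$ to $\mathcal P$ is onto.
\end{lem}

\begin{proof}
We use only fields $e$ supported in $\frac34<t<1$, where $R_{b_k}Q_k=0$. The derivative is then $J_{k+1}\dot u$, where
\[
(P-b_k\cdot\nabla)\dot u=e\cdot\nabla Q_k,\qquad\dot u(\cdot,1)=0 .
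\]
Suppose that a linear functional on $\mathcal P$ annihilates all these derivatives. We regard it as a distribution $\Lambda$ supported at $0$. Let $\psi$ solve the adjoint equation
\[
\partial_t\psi=\Delta\psi+b_k\cdot\nabla\psi,\qquad\psi=e^{t\Delta}\Lambda\ \text{ for }0<t\le\tfrac12 .
\]
Then $\psi(\cdot,t)\in\cS$ for $t>0$. Differentiating $\int\psi\dot u\,dx$ in $t$, we obtain
\[
0=\langle\Lambda,\dot u(\cdot,0)\rangle=-\iint\psi\,e\cdot\nabla Q_k\,dxdt .
\]
Take $e=(\partial_2f,-\partial_1f,0,\dots,0)$ with arbitrary $f\in C_c^\infty(\R^d\times(\frac34,1))$. It follows that
\[
\partial_1\psi\,\partial_2Q_k-\partial_2\psi\,\partial_1Q_k=0,\qquad\tfrac34<t<1 .
\]
Hence, for fixed $x'$ and $t$, the function $\psi$ is constant on each component of each curve $\{\re z^k=c\}$, $c\ne0$. These components are unbounded and $\psi$ decays at infinity, so $\psi=0$ for $\frac34<t<1$.

A solution in $C^1([\frac12,1];\cS)$ of the heat equation with a bounded drift which vanishes at one time vanishes at all earlier times \cite{LM}. Therefore $e^{\Delta/2}\Lambda=0$, and so $\Lambda=0$.
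\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_step}]
By Lemma \ref{lem_swirl}, $\Phi(b_k,Q_k)=0$. By Lemma \ref{lem_onto}, there is a subspace $\mathcal E\subset\cD$ with $\dim\mathcal E=\dim\mathcal P$ on which $e\mapsto\Phi(b_k+e,Q_k)$ is a local diffeomorphism at $0$. Choose a closed ball $\mathcal B\subset\mathcal E$ about $0$ so small that this map is a diffeomorphism on a neighborhood of $\mathcal B$, and that
\[
\|e(\cdot,t)\|_1+\|(1+|x|)e(\cdot,t)\|_\infty\le k^{-1/2}\qquad\text{for all }e\in\mathcal B\text{ and all }t .
\]
Choose $\delta_k>0$ so that $\delta_kQ_{k+1}$ is an interior point of the image of $\mathcal B$.

As $w\to Q_k$ in $\mathcal C$, we have $\Phi(b_k+e,w)\to\Phi(b_k+e,Q_k)$ uniformly for $e\in\mathcal B$. By the stability of the Brouwer degree, the map $e\mapsto\Phi(b_k+e,w)$ takes the value $\delta_kQ_{k+1}$ on $\mathcal B$ for all $w$ in a neighborhood $\mathcal U_k$ of $Q_k$. This is (a), with $\mathcal B_k=b_k+\mathcal B$.

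For each $t$, the support of $b_k(\cdot,t)$ lies in $\{|x|\le C\sqrt k\}$ and has measure at most $C\sqrt k$. Since $|b_k|\le Ck^{-1/2}$, (b) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The function $u$ of Theorem \ref{thm_ex} satisfies \eqref{flat}. So it remains to prove the \sucp{} for $W\in L^2_tL^\infty_x$.

Let $v$ be as in \eqref{subst} and $g(s)=\|\cW(s)\|_\infty$, so that $g\in L^2(0,\infty)$. We may regard \eqref{ineq2} as a linear equation with a coefficient in $L^2_sL^\infty_y$. By $L^2$ maximal regularity, $\partial_sv$ and $Nv$ belong to $L^2_{s,loc}L^2_y$. Let $f=\cL v$, and let $\Gamma=\langle Nv,v\rangle/\|v\|_2^2$ wherever $v(s)\ne0$. Then $\|f\|_2^2\le2g^2\Gamma\|v\|_2^2$, and
\begin{gather*}
\Gamma'=\frac{2\re\langle f-(N-\Gamma)v,(N-\Gamma)v\rangle}{\|v\|_2^2}\le\frac{\|f\|_2^2}{2\|v\|_2^2}\le g^2\Gamma,\\
(\log\|v\|_2)'\ge-\Gamma-g\sqrt{2\Gamma}\ge-2\Gamma-\tfrac12g^2 .
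\end{gather*}
If $v(s_1)\ne0$, these inequalities show that $\Gamma$ stays bounded and $\|v(s)\|_2\ge ce^{-Cs}$ for all $s\ge s_1$. This contradicts \eqref{flat2}.
\end{proof}

\section{Proof of Theorem \ref{thm_pos}}

Let $I_i=[i,i+1]$ and $\omega_i=\|\cW\|_{L^{d+2}(I_i\times\R^d)}$ for $i\in\N_0$. The theorem reduces to the following statement about small potentials.

\begin{prop}\label{prop_small}
There is $\eta=\eta(d)>0$ with the following property. Let $v$ be obtained by \eqref{subst} from a solution of \eqref{ineq} and \eqref{flat} which is defined slightly beyond $t=1$. If
\begin{equation}\label{eta}
\|\cV\|_{L^{(d+2)/2}((0,\infty)\times\R^d)}\le\eta,\qquad\sum_{i\ge0}\omega_i^{\rho_0}\le\eta,
\end{equation}
then $v(s)=0$ for all $s\ge10$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_pos}]
If $T$ is small, then \eqref{eta} holds for the rescaled solution $u(\sqrt Tx,Tt)$. Hence $u=0$ for $t\le e^{-20}T$.

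Let $t_*>0$ be the largest number such that $u=0$ for $t<t_*$, and suppose that $t_*<1$. We may replace $V$ and $W$ by $0$ for $t<t_*$. For small $\delta>0$, consider $u(x,t_*-\delta+t)$, rescaled as above with $T=2e^{20}\delta$. It satisfies \eqref{flat}. At most $11$ of the corresponding numbers $\omega_i$ are nonzero, and they tend to $0$ with $\delta$, as does the norm of $\cV$. By Proposition \ref{prop_small}, $u=0$ for $t<t_*+\delta$. This is a contradiction.
\end{proof}

We need two lemmas. The first is due to Wolff \cite[Lemma 1]{W92}; it is restated in \cite[Lemma 2.1]{CET}.

\begin{lem}\label{lem_wolff}
Let $\mu$ be a nonzero, finite, positive measure with compact support in $\R^n$, and let $\mathcal K\subset\R^n$ be a convex body. There are finitely or countably many points $\zeta_l\in\mathcal K$ and pairwise disjoint convex sets $E_l$ such that
\[
\int_{E_l}e^{\zeta_l\cdot X}d\mu\ge\frac12\int_{\R^n}e^{\zeta_l\cdot X}d\mu,\qquad\sum_l|E_l|^{-1}\ge c_n|\mathcal K| ,
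\]
where $c_n>0$ depends only on $n$.
\end{lem}

The second bounds the gradient and confines $v$ to the region $|y|\lesssim\sqrt k$.

\begin{lem}\label{lem_energy}
Assume \eqref{eta} with $\eta$ small. Let $k\ge d$, and let $h$ be a Lipschitz function on $[0,\infty)$ with $0\le h'\le3k$. Put
\[
M=\sup_{s\ge0}e^{h(s)}\|v(s)\|_2,\qquad\psi(y)=\sqrt k\,(|y|-5\sqrt k)_+ .
\]
Then, for $i\ge1$,
\[
\sup_{s\in I_i}\|e^{h+\psi}v(s)\|_2+\big\|e^{h+\psi}(|\nabla v|+|Av|)\big\|_{L^2(I_i\times\R^d)}\lesssim\sqrt k\,M .
\]
\end{lem}

\begin{proof}
For $s\in I=[i-1,i+1]$, let $\Psi=\min(s-i+1,1)\psi$ and $G=e^{h+\Psi}v$. Then $\|G(i-1)\|_2\le M$, and
\[
\frac12\frac d{ds}\|G\|_2^2+\frac12\|\nabla G\|_2^2+\int U|G|^2dy=\re\int e^{h+\Psi}(\cL v)\overline G\,dy,
\]
where $U=\frac12|y|^2-\frac d2-h'-\partial_s\Psi-\frac12|\nabla\Psi|^2$. We have $|\nabla\Psi|^2\le k$ and $\partial_s\Psi\le\sqrt k|y|\le\frac18|y|^2+2k$. Therefore
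\[
U\ge\tfrac38|y|^2-6k\ge\tfrac18(|y|^2+k)-7k\mathbf 1_{\{|y|\le5\sqrt k\}} .
\]
Define $\mathcal N\ge0$ by
\[
\mathcal N^2=\sup_I\|G\|_2^2+\int_I\!\int\big(|\nabla G|^2+(|y|^2+k)|G|^2\big)\,dyds .
\]
On $I\times\R^d$ we have $\|e^{h+\Psi}(|\nabla v|+|Av|)\|_{L^2}\lesssim\mathcal N$, and $\|G\|_{L^{a'}}\lesssim\mathcal N$ by the parabolic Sobolev inequality. Also $\Psi=0$ where $|y|\le5\sqrt k$. So \eqref{ineq2} and H\"older's inequality give
\[
\mathcal N^2\lesssim kM^2+\big(\|\cV\|_{L^{(d+2)/2}}+\|\cW\|_{L^{d+2}}\big)\mathcal N^2 .
\]
Since $\mathcal N$ is finite and $\|\cW\|_{L^{d+2}}\le\eta^{1/\rho_0}$, the last term can be absorbed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_small}]
Suppose that $v(s_*)\ne0$ for some $s_*\ge10$. We take $\eta\le1/17$ small enough for Lemma \ref{lem_energy} and for the absorptions below. The integer $k$ is large, depending on $v$ and $\eta$. Implicit constants do not depend on $v$, $\eta$, or $k$.

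\smallskip
\emph{Step 1: a convex weight.} For $j\in\N_0$ let
\[
\epsilon_j=\sum_{i\ge0}e^{-|i-j|/8}\omega_i^{\rho_0},\qquad m_j=\Big\lfloor\frac{k\epsilon_j}{17\eta}\Big\rfloor .
\]
Then $\sum_j\epsilon_j\le17\eta$, so $\sum_jm_j\le k$. Moreover,
\begin{equation}\label{slow}
\epsilon_{j+1}\ge e^{-1/8}\epsilon_j,\qquad\omega_i\le e^{|i-j|/8}\epsilon_j^{1/\rho_0}.
\end{equation}
Let $h$ be the convex, piecewise linear function with $h(0)=0$ and slope $k+\frac12+\sum_{i\le j}m_i$ on $I_j$. Thus $k\le h'\le3k$. Let $M$ and $\psi$ be as in Lemma \ref{lem_energy}.

By \eqref{flat2}, $M$ is finite and is attained at some point $s_0$. Since $M\ge e^{h(s_*)}\|v(s_*)\|_2$,
\begin{equation}\label{bdry}
e^{h(s)}\le C_ve^{-k}M,\qquad0\le s\le9,
\end{equation}
where $C_v$ does not depend on $k$. In particular, $s_0>9$ for large $k$. From now on we fix $j$ with $s_0\in I_j$. Let $\ell$ be the affine function which agrees with $h$ on $I_j$. Then $\ell\le h$, and the slope $\beta$ of $\ell$ lies in $\N_0+\frac12$.

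\smallskip
\emph{Step 2: the weight is strongly convex near $s_0$.} The function $h_1(s)=\ell(s)-\frac14|s-s_0|$ satisfies \eqref{hcond} with the constant choice $\beta$. Let $\chi_0(s)$ be smooth, equal to $0$ for $s\le1$ and to $1$ for $s\ge2$. We apply Proposition \ref{prop_carl} with the weight $h_1$ to $\chi_0v$; an additional cutoff at large $s$ is removed by means of \eqref{flat2}. We have
\[
\|e^{h_1}\cV\chi_0v\|_{L^a}\le\eta\|e^{h_1}\chi_0v\|_{L^{a'}},
\]
so this term is absorbed. By Lemma \ref{lem_energy}, \eqref{slow}, and \eqref{bdry},
\begin{align*}
M&\lesssim\|e^{h_1}\chi_0\cW Av\|_{L^a}+\|e^{h_1}\chi_0'v\|_{L^a}\\
&\lesssim\sqrt k\,M\sum_{i\ge1}e^{-|i-j|/4}\omega_i+C_v'e^{-k}M\lesssim\big(\sqrt k\,\epsilon_j^{1/\rho_0}+C_v'e^{-k}\big)M .
\end{align*}
Hence $\epsilon_j\gtrsim k^{-\rho_0/2}$ for large $k$. Since $\rho_0\le\frac32$, the number $m=k\epsilon_j/(17\eta)$ satisfies
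\begin{equation}\label{mlarge}
k^{1/4}\lesssim m\le k .
\end{equation}
By \eqref{slow}, $m_j$ and $m_{j+1}$ are at least $m/2$. Therefore
\begin{equation}\label{gain}
h(s)-\ell(s)\ge\tfrac m2\dist(s,I_j).
\end{equation}

\smallskip
\emph{Step 3: tilted weights.} We translate $s$ so that $s_0=0$. Let $\chi$ be a smooth function with values in $[0,1]$ which equals $1$ on $\{|s|\le2,\ |y|\le6\sqrt k\}$, is supported in $\{|s|<3,\ |y|<7\sqrt k\}$, and has derivatives bounded independently of $k$. Let $g=\chi v$. We consider the weights
\[
\phi=\ell(s)+\kappa s+e^s\xi\cdot y,\qquad(\kappa,\xi)\in\mathcal K:=\{|\kappa|\le c_0m,\ |\xi|\le c_0mk^{-1/2}\}.
\]
The absolute constant $c_0>0$ is chosen so small that $|\phi-\ell|\le m/8$ on the support of $\chi$. Proposition \ref{prop_tilt} applies to all these weights.

The derivatives of $\chi$ are supported where $|s|\ge2$ or $|y|\ge6\sqrt k$. In the first case we use \eqref{gain}, and in the second $\psi\ge k\ge m$. In both cases $\phi\le h+\psi-3m/8$. The support of $\chi$ has measure $O(k^{d/2})$, so Lemma \ref{lem_energy} and H\"older's inequality give
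\begin{equation}\label{err}
\|e^\phi[\cL,\chi]v\|_{L^a}+\|e^\phi v\nabla\chi\|_{L^2}\lesssim ke^{-3m/8}M .
\end{equation}
Lemma \ref{lem_energy} also shows that the part of $e^{h(0)}v(0)$ in $|y|\ge6\sqrt k$ has $L^2$ norm $O(\sqrt ke^{-k}M)$. Consequently,
\begin{equation}\label{low}
\|e^\phi g(0)\|_2\ge\tfrac12e^{-m/8}M .
\end{equation}

Let $Z=Z(\kappa,\xi)=\|e^\phi\chi\cW Av\|_{L^a}$. We use \eqref{ineq2} and \eqref{err}, and absorb the term containing $\cV$ by \eqref{tilt1}. This gives
\[
\|e^\phi\cL g\|_{L^a}\lesssim Z+ke^{-3m/8}M .
\]
By \eqref{tilt1} and \eqref{low}, the left side is $\gtrsim e^{-m/8}M$. In view of \eqref{mlarge}, it follows that $Z\ge ke^{-3m/8}M>0$ for large $k$. Now \eqref{tilt2} and \eqref{err} show that, for every measurable set $E$ and every $(\kappa,\xi)\in\mathcal K$,
\begin{equation}\label{key}
\|e^\phi\chi\cW Av\|_{L^a(E)}\lesssim\|\cW\|_{L^{d+2}(E)}\big(1+k^{\frac12}|E|^{\frac1{d+2}}\big)Z .
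\end{equation}

\smallskip
\emph{Step 4: counting.} Let $\mu$ be the image of the measure $|e^\ell\chi\cW Av|^a\,dsdy$ under the map $(s,y)\mapsto(s,e^sy)$. In the new variables $\phi-\ell$ is the linear function with gradient $(\kappa,\xi)$. We apply Lemma \ref{lem_wolff} in $\R^{1+d}$ to $\mu$ and the body $a\mathcal K$. Then we pull the resulting sets back and intersect them with $\{|s|<3\}$, where the Jacobian is comparable to $1$. We obtain points $(\kappa_l,\xi_l)\in\mathcal K$ and disjoint sets $E_l\subset\{|s|<3\}$ such that
\[
\sum_l|E_l|^{-1}\gtrsim|\mathcal K|\gtrsim m^{d+1}k^{-d/2},
\]
and such that, for $E=E_l$ and $(\kappa,\xi)=(\kappa_l,\xi_l)$, the left side of \eqref{key} is at least $2^{-1/a}Z$. Since $Z>0$ and $\|\cW\|_{L^{d+2}}\le\eta^{1/\rho_0}$ is small, \eqref{key} yields
\[
\|\cW\|_{L^{d+2}(E_l)}^{d+2}\gtrsim k^{-\frac{d+2}2}|E_l|^{-1}.
\]
We sum over $l$ and use \eqref{slow} together with $(d+2)/\rho_0=d+1$:
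\[
\epsilon_j^{d+1}\gtrsim\sum_{|i-j|\le3}\omega_i^{d+2}\gtrsim\Big(\frac mk\Big)^{d+1}=\Big(\frac{\epsilon_j}{17\eta}\Big)^{d+1}.
\]
By Step 2, $\epsilon_j>0$. Hence $\eta\gtrsim1$, which is false if $\eta$ is small enough in terms of $d$.
\end{proof}

\end{document}
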